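# The Millson theta lift in every dimension, and a converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Millson theta lift of Alfes-Neumann and Schwagenscheidt from signature $(1,2)$ to every signature $(1,n)$. It sends Laplace eigenfunctions of exponential growth on hyperbolic $n$-space to harmonic Maass forms of weight $(3-n)/2-k$. We compute the whole Fourier expansion and identify the shadow with a Funke–Millson lift. We also prove that every harmonic Maass form of sufficiently negative weight with cuspidal shadow, for any Weil representation, is such a lift.

## 1. Introduction

**Known results.** Alfes-Neumann and Schwagenscheidt [AS1, Theorem 1.1] showed that the Millson lift sends a harmonic Maass form $F$ of weight $-2k$ to one of weight $1/2-k$. Its coefficients of positive index are traces of CM values of $R_{-2k}^kF$, and its $\xi$-image is the Shintani lift of $\xi F$. They later allowed arbitrary linear exponential growth [AS2]. Both papers concern the hyperbolic plane.

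In higher dimension, the results I know concern particular Poincaré and Eisenstein series. As summarized in [HIPS], Mizuno and Kumar (for $n=3$) and Matthes (for higher $n$) related their traces to coefficients of non-holomorphic Poincaré and Eisenstein series. Herrero, Imamoğlu, von Pippich and Schwagenscheidt [HIPS] expressed twisted traces of harmonic Niebur series for Bianchi groups through coefficients of modular functions, and deduced that these traces are integers. The Lorentzian lifts of [BS] and [AFHI] go in the opposite direction. The analogue of the Shintani lift for compactly supported cohomology is due to Kudla–Millson and Funke–Millson [FM1].

**What is new.**

- Theorem A extends all three parts of the main theorem of [AS1] to every $n\ge2$. It covers every isotropic even lattice, every finite-index group, and every eigenfunction of linear exponential growth with the relevant eigenvalue.
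- Theorem B shows that the lift is surjective when $n$ is large enough in terms of the discriminant group. This fails for $n=2$.
- Corollary C gives algebraicity of traces in every dimension.

**Borrowed ideas.** Lowering the lift against a rapidly decreasing kernel comes from [BO] and [AS1]. Poisson summation at the cusps is used as in [Bo] and [BF2]. The regularization of periods is modelled on [An], and the boundary correction in §5 on the capped cycles of [FM2].

## 2. Statement of results

Write $e(x)=e^{2\pi ix}$, $\tau=u+iv$ and $q=e(\tau)$. Let $L$ be an isotropic even lattice of signature $(1,n)$, $n\ge2$, with Weil representation $\rho_L$ on $\mathbb C[L'/L]$. Put $Q(X)=(X,X)/2$, $|X|=|(X,X)|^{1/2}$ and $L_{m,h}=\{X\in L+h:Q(X)=m\}$.

Let $\mathbb H$ be one sheet of $\{z\in L\otimes\mathbb R:(z,z)=1\}$, with Laplacian $\Delta\le0$. Let $G\subset O(L)$ have finite index, preserve $\mathbb H$, and act trivially on $L'/L$. Put $M=G\backslash\mathbb H$. Fix an integer $k\ge0$ and set
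$$s=k+n-1,\quad \alpha=k+\tfrac{n-1}2,\quad \kappa=1-\alpha,\quad C=2^\alpha(2\pi)^k,\quad \Pi_i=\prod_{a=1}^i a(\alpha-a).$$
As in [BF1], $H^+_{\kappa,L}$ is the space of harmonic Maass forms of weight $\kappa$ for $\rho_L$ whose image under $\xi_\kappa$ is a cusp form.

**Cusps.** Let $\mathcal I$ be the set of primitive isotropic $\ell\in L$ with $(\ell,z)>0$ on $\mathbb H$. For $\ell\in\mathcal I$ choose a rational isotropic $\ell'$ with $(\ell,\ell')=1$. Give $W_\ell=\langle\ell,\ell'\rangle^\perp$ the Euclidean product $x\cdot x'=-(x,x')$. Upper half-space coordinates are given by
$$z=y^{-1}\big(\ell'+x+\tfrac12(|x|^2+y^2)\ell\big),\qquad x\in W_\ell,\ y>0.$$
Put $V_\ell=\operatorname{vol}(G_\ell\backslash W_\ell)$. A vector $X\perp\ell$ is written $X=X_0+\beta\ell$ with $X_0\in W_\ell$, and then $(X,z)=(\beta-X_0\cdot x)/y$.

**The inputs.** Let $\mathcal A_k$ be the space of $G$-invariant functions $f$ with $\Delta f=ks\,f$ and $f=O(e^{cy})$ at every cusp, for some $c$. Define
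$$B(w)=\sum_{i\ge0}\frac{(\pi^2w)^i}{i!\,(\alpha+1)_i},\qquad\text{so that}\quad B(w^2)=\Gamma(\alpha+1)(\pi w)^{-\alpha}I_\alpha(2\pi w).$$
Separation of variables gives
$$f=f_\ell^\sharp+b_\ell\,y^{-k}+O(e^{-\varepsilon y}),\qquad f^\sharp_\ell=\sum_\nu a_\ell(\nu)\,y^sB(|\nu|^2y^2)\,e(\nu\cdot x).$$
The sum is finite, and the error is a $K$-Bessel series. Each $f_\ell^\sharp$ is an eigenfunction on all of $\mathbb H$. Let $\mathcal A_k^+$ be the subspace where all $a_\ell(0)=0$.

In the single case $(n,k)=(2,0)$ we also require all $b_\ell=0$, as [AS1, Theorem 1.1] does.

**Traces.** For $m>0$ write $X\in L_{m,h}$ as $\epsilon_X|X|z_X$, with $\epsilon_X=\pm1$ and $z_X\in\mathbb H$. Put
$$\operatorname{Tr}_{m,h}(f)=\sum_{X\in G\backslash L_{m,h}}\epsilon_X^{k+1}\frac{f(z_X)}{|G_X|}.$$

**Cusp sums.** For $m\le0$ put
$$A(m,h)=\sum_{\ell\in G\backslash\mathcal I}V_\ell\sum_{X\in(L_{m,h}\cap\ell^\perp)/\mathbb Z\ell}\ \sum_{r\in\mathbb Z\setminus0}\frac{a_\ell(rX_0)\,e(r\beta)}{(-2\pi ir)^{k+1}},$$
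with $r$ and $-r$ summed together. For $m<0$ this is a finite sum, and it vanishes for large $|m|$.

**Periods.** For $Q(X)<0$ let $c_X=\mathbb H\cap X^\perp$. Let $\partial_X$ be the unit normal derivative towards $(X,z)>0$. Put
$$P_X(z)=(-1)^k\sum_{0\le i\le k/2}\frac{|X|^{2i}(X,z)^{k-2i}}{(k-2i)!\,4^i\,\Pi_i},\qquad f_X=f-\sum_{\ell\in\mathcal I,\ \ell\perp X}f_\ell^\sharp,$$
$$\operatorname{Per}(f,X)=\int_{G_X\backslash c_X}\big(P_X\,\partial_Xf_X-f_X\,\partial_XP_X\big).$$
Convergence is proved in §4.4. Set $\mathcal P(0,h)=2\alpha A(0,h)$ and
$$\mathcal P(m,h)=2\alpha A(m,h)+\sum_{X\in G\backslash L_{m,h}}\operatorname{Per}(f,X)\qquad(m<0).$$

The lift $\mathcal M(f)$ is defined by a convergent theta integral in (5) below.

**Theorem A.** *Let $f\in\mathcal A_k$.*

1. *$\mathcal M(f)$ is a harmonic Maass form of weight $\kappa=(3-n)/2-k$ for $\rho_L$. Its $h$-th component is*
$$\begin{aligned}&\sum_{m>0}\frac{\operatorname{Tr}_{m,h}(f)}{(2m)^{s/2}}\,q^m+c_h-C\,\Gamma(\alpha+1)\sum_{m<0}\frac{A(m,h)}{(4\pi|m|)^\alpha}\,q^m\\&\qquad-C\,A(0,h)\,v^\alpha+\frac C2\sum_{m<0}\frac{\mathcal P(m,h)}{(4\pi|m|)^\alpha}\,\Gamma(\alpha,4\pi|m|v)\,q^m,\end{aligned}$$
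*where*
$$c_h=\frac{\Gamma(s)}{2^s\pi^{(n-1)/2}\Gamma(\alpha)}\sum_{\ell\in G\backslash\mathcal I}V_\ell\sum_{t\neq0,\ t\ell\in L+h}\frac{b_\ell\operatorname{sgn}(t)^{k+1}}{|t|^s}.$$

2. *Its shadow is the holomorphic modular form*
$$\xi_\kappa\mathcal M(f)=-\frac C2\sum_h\sum_{m\ge0}\overline{\mathcal P(-m,h)}\,q^m\mathfrak e_h$$
*of weight $k+(n+1)/2$. In particular $\mathcal M(\mathcal A_k^+)\subset H^+_{\kappa,L}$.*

3. *Let $G$ be neat and $f\in\mathcal A_k^+$. Let $\mathcal H$ be the local system of harmonic homogeneous polynomials of degree $k$ on $L\otimes\mathbb R$. Then $f$ determines a class $[f]\in H_c^{n-1}(M,\mathcal H^*)$, and for $m<0$*
$$\mathcal P(m,h)=\sum_{X\in G\backslash L_{m,h}}\langle[f],\,c_X\otimes P_X\rangle.$$
*Thus, up to a constant and complex conjugation, the shadow is the Funke–Millson generating series of $[f]$. If $[f]=0$, then $\mathcal M(f)$ is weakly holomorphic.*

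Neatness is no restriction, since passing to a subgroup multiplies $\mathcal M(f)$ by the index.

For $n=2$, take $f=R^k_{-2k}F$ with $F\in H^+_{-2k}$. Then $\mathcal M(f)$ is by definition a nonzero constant times the lift $\Lambda^{\rm M}(F)$ of [AS1]. By [AS1, Theorem 4.6] it is therefore a nonzero constant times their Millson lift. Their twisted lifts come from rescaled lattices [AS1, §6], which are allowed here.

**Theorem B.** *Let $l$ be the minimal number of generators of $L'/L$. If $n\ge l+4$, then $\mathcal M:\mathcal A_k^+\to H^+_{\kappa,L}$ is surjective for every $k\ge0$ and every $G$.*

*Consequently, for any discriminant form with $l$ generators, every harmonic Maass form with cuspidal shadow and weight at most $-4-l/2$ is a Millson lift.*

The condition $n\ge l+4$ cannot be replaced by $n\ge l+3$; see §6. On the level of shadows, Theorem B is dual to injectivity of the Kudla–Millson lift, for which see [MZ].

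**Corollary C.** *Let $(n,k)\neq(2,0)$ and $f\in\mathcal A_k^+$. Suppose each $f_\ell^\sharp$ is a $\overline{\mathbb Q}$-linear combination of the functions $\pi y^{(n-1)/2}I_\alpha(2\pi|\nu|y)e(\nu\cdot x)$. Suppose also that the shadow vanishes, as it does if $[f]=0$ or if there are no cusp forms of weight $2-\kappa$ for $\bar\rho_L$. Then all the numbers $(2m)^{-s/2}\operatorname{Tr}_{m,h}(f)$ lie in one number field.*

## 3. Construction of the lift

Let $\mathsf L=-2iv^2\partial_{\bar\tau}$. In weight $w$ let $\mathsf R=2i\partial_\tau+w/v$ and $\mathsf D=-8\pi\mathsf R$. Then
$$\mathsf D\big(v^{-w}g(v)\,e(m\bar\tau)\big)=v^{-w-2}\cdot8\pi\frac{dg}{d(1/v)}\,e(m\bar\tau).\tag{1}$$
For $j\ge0$ put $w_j=j-\frac{n-1}2$ and
$$E_j=(-\partial_t)^je^{-2\pi vt^2},\qquad\phi_j=v^{n/2-j}E_j,\qquad\Theta_j(\tau,z)=\sum_{X\in L'}\phi_j((X,z))\,e(Q(X)\bar\tau)\,\mathfrak e_{X+L}.$$

**Lemma 1.** *$\Theta_j$ has weight $w_j$ for $\rho_L$, and*
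$$\mathsf D\Theta_j=\Theta_{j+2},\qquad\mathsf L\Theta_{j+2}=-2\pi\big(\Delta-(j+1)(j+2-n)\big)\Theta_j.$$

*Proof.* Put $c=4\pi v$. Differentiating the case $j=0$ in $t$ gives
$$tE_j=c^{-1}E_{j+1}+jE_{j-1},\qquad 2v\,\partial_vE_j=-c^{-1}E_{j+2}-E_j.$$
The second relation gives the first identity. If $Q(X)=m$, then $\Delta$ acts on functions of $t=(X,z)$ as $(t^2-2m)\partial_t^2+nt\,\partial_t$. So the $X$-term on either side of the second identity is
$$-2\pi v^{n/2-j}\Big(c^{-2}E_{j+4}+\big(\tfrac{2j+5-n}{c}-2m\big)E_{j+2}\Big)e(m\bar\tau).$$
Finally, $\Theta_0$ and $\Theta_1$ are $v^{n/2}$ times the Siegel theta functions of the polynomials $1$ and $4\pi(X,z)$. They have the stated weights by [Bo, Theorem 4.1]. Raising gives the other cases. ∎

**Lemma 2.** *Put $\|X\|_z^2=2(X,z)^2-(X,X)$ and let $\varepsilon>0$. As $y\to\infty$ at a cusp $\ell$, for some $\delta>0$,*
$$\sum_{X\in L',\ X\not\perp\ell}e^{-\varepsilon\|X\|_z^2}\ll e^{-\delta y^2},\qquad\sum_{X\in L',\ X\perp\ell}e^{-\varepsilon\|X\|_z^2}\ll y.\tag{2}$$
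*For $j\ge1$, $\Theta_j$ and all its derivatives are $O(e^{-\delta y^2})$, locally uniformly in $\tau$.*

*Proof.* For $X=c\ell'+X_0+\beta\ell\in L'$ we have $c\in\mathbb Z$ and
$$\|X\|_z^2=\tfrac12c^2y^2+|X_0-cx|^2+2y^{-2}\big(\beta-X_0\cdot x+\tfrac c2|x|^2\big)^2.$$
This gives (2), and it bounds the terms of $\Theta_j$ with $X\not\perp\ell$. For $X\perp\ell$, Poisson summation gives
$$\sum_{b\in\mathbb Z}\phi_j((X+b\ell,z))=y\sum_{r\in\mathbb Z}\hat\phi_j(ry)\,e(r\beta-rX_0\cdot x),\tag{3}$$
where $\hat\phi_j(\lambda)=2^{-1/2}v^{-w_j}(-2\pi i\lambda)^je^{-\pi\lambda^2/2v}$. The term $r=0$ vanishes for $j\ge1$. The remaining factor $|e(Q(X)\bar\tau)|=e^{-\pi v|X_0|^2}$ is summable over $X$ modulo $\ell$. ∎

For $j\ge1$ we may therefore define
$$J_j=N\int_Mf\,\Theta_j\,dz,\qquad N=2^{n/2}(4\pi)^{k-1}=\frac{\sqrt2\,C}{4\pi}.$$
By Lemma 2, Green's formula has no boundary terms. Lemma 1 then gives
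$$\mathsf LJ_{j+2}=-2\pi\big(\alpha^2-(w_j+1)^2\big)J_j.\tag{4}$$

Say that a function in weight $w$ has *type $\alpha$* if $\mathsf{LR}$ acts on it by $\frac14(\alpha^2-(w+1)^2)$. Equivalently, $\mathsf{RL}$ acts by $\frac14(\alpha^2-(w-1)^2)$. Both $\mathsf R$ and $\mathsf L$ preserve this property, and in weight $\kappa$ it means harmonic. By (4), $J_j$ has type $\alpha$.

Let $p=\lceil k/2\rceil$ and $j_0=1-k+2p\in\{1,2\}$, so that $w_{j_0}=\kappa+2p$. Since $p<\alpha$, we have $\Pi_p\ne0$. Define
$$\mathcal M(f)=\frac{\mathsf L^pJ_{j_0}}{(-8\pi)^p\,\Pi_p}.\tag{5}$$
This is harmonic and modular of weight $\kappa$. In weight $\kappa+2i$, the operator $\mathsf{RL}$ acts on functions of type $\alpha$ by $i(\alpha-i)$. Hence
$$\mathsf D^p\mathcal M(f)=J_{j_0},$$
and $\mathsf D^p$ is injective on harmonic functions of weight $\kappa$. To find the expansion of $\mathcal M(f)$, it thus suffices to write each Fourier term of $J_{j_0}$ as $\mathsf D^p$ of a harmonic function.

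We also use a standard fact about Whittaker's equation.

**(W)** For $m\ne0$, the functions $a(v)e(mu)$ of type $\alpha$ in a given weight that stay bounded as $v\to\infty$ form a one-dimensional space.

## 4. The Fourier expansion

### 4.1 Unfolding

Fix $m$, $h$ and $j\ge1$. Put $\phi_X(z)=\phi_j((X,z))$ and $\theta=\sum_{X\in L_{m,h}}\phi_X$. Let $\theta^\ell$ be the subsum over $X\perp\ell$. The $(m,h)$-term of $J_j$ is $Ne(m\bar\tau)\int_Mf\theta$.

Choose $T$ so large that the horoballs $\{y>T\}$ at the various $\ell\in\mathcal I$ are disjoint. Let $\mathbf 1_\ell$ be their indicator functions, and put $f_X^T=f-\sum_{\ell\perp X}\mathbf 1_\ell f_\ell^\sharp$. Then
$$f\theta=\sum_Xf_X^T\phi_X+\sum_\ell\mathbf 1_\ell f_\ell^\sharp\theta^\ell.$$
By (2), in the horoball at $\ell$,
$$\sum_{X\in L_{m,h}}|f_X^T|\,e^{-\varepsilon(X,z)^2}\ll|b_\ell|\,y^{1-k}+e^{-\delta y}.$$
This is integrable against $y^{-n}dy$, because $n+k>2$ or $b_\ell=0$. Thus
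$$f_X^T\,e^{-\varepsilon(X,z)^2}\in L^1(G_X\backslash\mathbb H)\quad\text{for all }\varepsilon>0,\tag{6}$$
and we may unfold:
$$\int_Mf\theta=\sum_{X\in G\backslash L_{m,h}}\int_{G_X\backslash\mathbb H}f_X^T\phi_X+\sum_{\ell\in G\backslash\mathcal I}\int_T^\infty\!\!\int_{G_\ell\backslash W_\ell}f_\ell^\sharp\theta^\ell\,\frac{dx\,dy}{y^n}.\tag{7}$$

### 4.2 Positive index

If $m>0$, no cusp is orthogonal to $X$, so $f_X^T=f$. Let $\sigma$ be the distance from $z_X$, so that $t=(X,z)=\epsilon_X|X|\cosh\sigma$. Uniformly in $z$, as $v\to\infty$,
$$\phi_X\,e(m\bar\tau)\,q^{-m}=(4\pi t)^j\big(1+O(v^{-1})\big)\,v^{n/2}e^{-4\pi mv\sinh^2\sigma}.$$
The measure $v^{n/2}e^{-4\pi mv\sinh^2\sigma}dz$ concentrates at $z_X$ with limiting mass $(4m)^{-n/2}$, and (6) controls the tails. So the $(m,h)$-term of $J_j$, divided by $q^m$, tends to
$$(32\pi^2m)^{(j+k-1)/2}\,(2m)^{-s/2}\sum_{X\in G\backslash L_{m,h}}\epsilon_X^j\frac{f(z_X)}{|G_X|}.\tag{8}$$
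Take $j=j_0$. By (W) the term is a multiple of $\mathsf D^pq^m$, and $q^{-m}\mathsf D^pq^m\to(32\pi^2m)^p$. This gives the terms of positive index in Theorem A.

### 4.3 The cusp integral

For $m\le0$, let $K$ be the last sum in (7) with $\int_T^\infty$ replaced by $\int_0^\infty$. Insert (3) and integrate over $x$. This gives
$$K=\sum_\ell V_\ell\sum_{X\bmod\ell}\ \sum_{r\ne0}a_\ell(rX_0)\,e(r\beta)\int_0^\infty y^kB(2|m|r^2y^2)\,\hat\phi_j(ry)\,dy.\tag{9}$$
For $m<0$ the sums are finite. For $m=0$ we only use $j=j_0$. There the interchange of sum and integral is absolutely convergent if $k>0$. If $k=0$, integrate from $\varepsilon$ and pair $r$ with $-r$. This inserts the monotone factor $e^{-\pi r^2\varepsilon^2/2v}$ into the convergent series $\sum r^{-1}\sin2\pi r\beta$, so Abel's test lets $\varepsilon\to0$.

For $j=j_0$, the substitution $\lambda=|r|y$ gives
$$NK=-\pi C\,A(m,h)\,v^{-w_j}\int_0^\infty(-4\pi^2\lambda^2)^p\,\lambda\,e^{-\pi\lambda^2/2v}B(2|m|\lambda^2)\,d\lambda.$$
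By (1), the factor $(-4\pi^2\lambda^2)^p$ is exactly what $\mathsf D^p$ produces. Integrating the series for $B$ term by term, we get
$$NK\,e(m\bar\tau)=\mathsf D^p\Big(-C\,A(m,h)\,v^\alpha\sum_{i\ge0}\frac{(4\pi|m|v)^i}{(\alpha+1)_i}\,e(m\bar\tau)\Big).$$
For $m=0$ the bracket is $-CA(0,h)v^\alpha$. For $m<0$ it is
$$-\frac{C\alpha\,A(m,h)}{(4\pi|m|)^\alpha}\big(\Gamma(\alpha)-\Gamma(\alpha,4\pi|m|v)\big)q^m.\tag{10}$$
Both are harmonic.

### 4.4 Negative index

Let $m<0$. The set $L_{m,h}\cap\ell^\perp$ is finite modulo $\mathbb Z\ell$, and its elements have $X_0\neq0$. So for $y\le T$,
$$\int_{G_\ell\backslash W_\ell}\sum_{X\in L_{m,h}\cap\ell^\perp}e^{-\varepsilon(X,z)^2}dx\ll y,\qquad|f_\ell^\sharp|\ll y^s.$$
We have $\int_0^Ty^{s+1-n}dy<\infty$. Hence we may unfold the pairs $(X,\ell)$ in the other order. This shows that $\sum_{\ell\perp X}(1-\mathbf 1_\ell)|f_\ell^\sharp|\,e^{-\varepsilon(X,z)^2}$ is integrable on $G_X\backslash\mathbb H$.

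Thus the series defining $f_X$ converges in $L^1_{\rm loc}$. By ellipticity it converges smoothly, to an eigenfunction. Moreover (6) holds for $f_X$, and (7) becomes
$$\int_Mf\theta=K+\sum_{X\in G\backslash L_{m,h}}\int_{G_X\backslash\mathbb H}f_X\phi_X.\tag{11}$$

Use coordinates $(w,\sigma)\in c_X\times\mathbb R$, where $\sigma$ is the signed distance from $c_X$. Then $t=(X,z)=|X|\sinh\sigma$, $dz=\cosh^{n-1}\sigma\,d\sigma\,dw$, and
$$\Delta=\partial_\sigma^2+(n-1)\tanh\sigma\,\partial_\sigma+\cosh^{-2}\sigma\,\Delta_{c_X}.$$
Interior elliptic estimates bound each derivative of $f_X$ at a point by the integral of $|f_X|$ over the unit ball around it. Integrating this bound over $w$ gives, for every $i$ and $R$,
$$\int_{G_X\backslash c_X}\sup_{|\sigma|\le R}|\nabla^if_X|\,dw\ll\int_{G_X\backslash\{|\sigma|\le R+1\}}|f_X|\,dz<\infty.$$
So $\operatorname{Per}(f,X)$ converges, and $\psi(\sigma)=\int_{G_X\backslash c_X}f_X(w,\sigma)\,dw$ is smooth.

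On a complete manifold, an integrable vector field with integrable divergence has total divergence zero [Ga]. Applied on a finite cover, this gives $\int\Delta_{c_X}f_X\,dw=0$. Hence $\psi''(0)=ks\,\psi(0)$.

Put $\Psi(t)=|X|^{-1}\cosh^{n-2}\sigma\,\psi(\sigma)$, so that $\int f_X\phi_X=\int_{\mathbb R}\phi_j\Psi\,dt$. Integrate by parts near $t=0$, and use (6) away from $0$. This gives
$$\lim_{v\to\infty}Nv^{w_j}\int_{G_X\backslash\mathbb H}f_X\phi_X=\frac C{4\pi}\Psi^{(j)}(0).\tag{12}$$

Now take $j=j_0$. The sum over $X$ in (11), multiplied by $Ne(m\bar\tau)$, has type $\alpha$, because the other two terms do. It is bounded by (12). By (W) it is a multiple of $\mathsf D^pY$, where
$$Y=\frac{\Gamma(\alpha,4\pi|m|v)}{(4\pi|m|)^\alpha}q^m=\frac{v^{-\kappa}e(m\bar\tau)}{4\pi|m|}\int_0^\infty e^{-\lambda}\Big(1+\frac{\lambda}{4\pi|m|v}\Big)^{\alpha-1}d\lambda.$$
By (1), $v^{w_j}e(-m\bar\tau)\,\mathsf D^pY\to4^p\Pi_p/(2\pi|X|^{2p+2})$. The multiple is therefore
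$$\frac C2\sum_X\frac{|X|^{2p+2}\,\Psi^{(j)}(0)}{4^p\,\Pi_p}.$$
Each summand equals $\operatorname{Per}(f,X)$, as we now check.

- If $k$ is even, then $j=1$ and $\Psi'(0)=|X|^{-2}\psi'(0)$. On $c_X$ we have $P_X=|X|^k/(4^p\Pi_p)$ and $\partial_XP_X=0$.
- If $k$ is odd, then $j=2$ and $\Psi''(0)=|X|^{-3}(ks+n-2)\psi(0)$, where $ks+n-2=4p(\alpha-p)$. On $c_X$ we have $P_X=0$ and $\partial_XP_X=-|X|^k/(4^{p-1}\Pi_{p-1})$.

Adding (10) gives the terms of negative index in Theorem A.

### 4.5 Index zero

Let $m=0$ and $j=j_0$. The nonzero $X$ are the vectors $t\ell\in L+h$, and $G_X=G_\ell$. Integrating over $x$ first, they contribute to (7)
$$\sum_\ell V_\ell\int_0^\infty\big(b_\ell y^{-k}+a_\ell(0)\,y^s\,\mathbf 1_{y\le T}\big)\sum_{t\ne0}\phi_j(t/y)\,\frac{dy}{y^n}.$$

If $h=0$, the vector $X=0$ contributes $\phi_j(0)\int_Mf_0^T$. This vanishes for even $k$. For odd $k$, Green's formula on the complement $M_T$ of the horoballs gives
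$$ks\int_{M_T}f=\sum_\ell V_\ell\big(s\,a_\ell(0)T^k-k\,b_\ell T^{-s}\big).$$
Therefore $\int_Mf_0^T=\sum_\ell V_\ell\,a_\ell(0)\int_0^Ty^{s-n}dy$.

Thus all terms involving $a_\ell(0)$ add up to $K$, and
$$\int_Mf\theta=K+\mu\sum_\ell V_\ell\sum_{t\neq0}\frac{b_\ell\operatorname{sgn}(t)^{k+1}}{|t|^s},\qquad\mu=\int_0^\infty\phi_j(t)\,t^{s-1}dt.$$
The Mellin transform of the Gaussian and the duplication formula give
$$\mu=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(\alpha-p)}(8\pi)^{p-\alpha+1/2}v^{-p},\qquad\text{while}\qquad\mathsf D^p1=\frac{\Gamma(\alpha)}{\Gamma(\alpha-p)}(8\pi)^pv^{-p}.$$
The ratio $N\mu/\mathsf D^p1$ is the constant in $c_h$.

Only finitely many $A(m,h)$ are nonzero, so $\mathcal M(f)$ has at most linear exponential growth. This proves Theorem A(1). Part (2) follows from $\xi_\kappa v^\alpha=\alpha$ and $\xi_\kappa Y=-q^{|m|}$. ∎

**Remark (the dual weight).** Let $n+k\ge3$. By (4), $J_{n+k}$ is holomorphic of weight $k+(n+1)/2$. By (9), (11) and (12), its terms of sufficiently negative index are bounded, so they vanish. Hence $(4\pi)^{-2\alpha}J_{n+k}$ is weakly holomorphic. By (8), its coefficients of positive index are $(2m)^{k/2}\sum_X\epsilon_X^{n+k}f(z_X)/|G_X|$. This is the analogue in dimension $n$ of the weight $3/2$ theorem of Zagier and [BF2].

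## 5. Proof of Theorem A(3)

Since $G$ is neat, each $G_\ell$ is a lattice of translations. A homogeneous polynomial $P$ of degree $k$ is harmonic exactly when $\Delta P=ksP$ on $\mathbb H$. The polynomial $P_X$, homogenized with powers of $(z,z)$, solves $(t^2+|X|^2)P''+ntP'=ksP$. So it lies in $\mathcal H$, and it is $(-1)^k/k!$ times the harmonic projection of $(X,\cdot)^k$.

For any $g$ with $\Delta g=ks\,g$, the formula
$$\omega_g(P)=P*dg-g*dP$$
defines a closed $\mathcal H^*$-valued $(n-1)$-form. We orient $c_X$ so that integration gives the flux towards $(X,z)>0$. Then $\operatorname{Per}(f,X)=\int_{G_X\backslash c_X}\omega_{f_X}(P_X)$.

**Primitives at a cusp.** Let $g$ be the term of $f_\ell^\sharp$ of frequency $\nu\ne0$. The coefficients of $\omega_g(P)$ are $e(\nu\cdot x)$ times polynomials in $x$. The derivative $\partial_\nu$ along $\nu$ is invertible on such forms and commutes with $d$. By Cartan's formula, $\iota_\nu\partial_\nu^{-1}\omega_g$ is a primitive of $\omega_g$. Summing over $\nu$ gives a primitive $\eta_\ell$ of $\omega_{f^\sharp_\ell}$.

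Next let $g=f-f_\ell^\sharp$. Every $P\in\mathcal H$ has the form $2^{-k}P(\ell)y^k+O(y^{k-2})$, locally uniformly in $x$. So the coefficients of $\omega_g(P)$ involving $dy$ are $O(y^{-n})$, and the remaining one is $O(y^{1-n})$. Hence $\eta'_\ell=-\int_y^\infty\iota_{\partial_y}\omega_g\,dy$ is a primitive of $\omega_g$ whose coefficients tend to $0$.

Both primitives are $G_\ell$-equivariant. Let $\chi_\ell(y)$ be a cutoff supported high in the cusp and equal to $1$ for large $y$. Define $[f]$ to be the class of the compactly supported form
$$\omega_f-\sum_\ell d\big(\chi_\ell(\eta_\ell+\eta_\ell')\big).$$
The class does not depend on the cutoffs.

**The pairing.** On $c_X$ we have $\|X\|_z=|X|$. By the formula in the proof of Lemma 2, we may assume that $c_X$ meets the support of $\chi_\ell$ only if $\ell\perp X$. The terms $d(\chi_\ell\eta'_\ell)$ integrate to zero. The rest of the form is
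$$\omega_{f_X}+\sum_{\ell\perp X}d\big((1-\chi_\ell)\eta_\ell\big).$$
The last sum may be unfolded, since its terms are $O(y^{s+1-n})$ in Euclidean coordinates on $c_X$ as $y\to0$. By Stokes' theorem,
$$\langle[f],c_X\otimes P_X\rangle=\operatorname{Per}(f,X)+\sum_{\ell\in G_X\backslash(\mathcal I\cap X^\perp)}Z(X,\ell),\qquad Z(X,\ell)=-\lim_{y\to0}\int_{S\times\{y\}}\eta_\ell(P_X).$$
Here we use orthonormal coordinates $(x_1,x')$ on $W_\ell$ with $x_1=(\beta-X_0\cdot x)/|X|$. The torus $S$ is $(G_X\cap G_\ell)\backslash\{x_1=0\}$, and $c_X$ is oriented by $dy\wedge dx'$.

Only frequencies $\nu=rX_0$ with $r\in\mathbb R^\times$ survive integration over $S$. For the corresponding term $g$ of $f_\ell^\sharp$, the primitive is
$$-\partial_{x_1}^{-1}\Big(y^{2-n}\big(P_X\,\partial_yg-g\,\partial_yP_X\big)\Big)\,dx'.$$
As $y\to0$, the expression in the large bracket tends to
$$(s+k)\,a_\ell(rX_0)\,e(r\beta)\,\frac{(-|X|x_1)^k}{k!}\,e(-r|X|x_1).$$
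The value of $\partial_{x_1}^{-1}\big((-x_1)^ke^{cx_1}/k!\big)$ at $x_1=0$ is $c^{-k-1}$, and $s+k=2\alpha$. Hence
$$Z(X,\ell)=2\alpha\,\frac{\operatorname{vol}S}{|X|}\sum_{r\in\mathbb R^\times}\frac{a_\ell(rX_0)\,e(r\beta)}{(-2\pi ir)^{k+1}}.$$

It remains to sum over pairs $(X,\ell)$ modulo $G$. Translation by $a\in G_\ell$ replaces $\beta$ by $\beta+X_0\cdot a$. So $X_0\cdot G_\ell=d\mathbb Z$ for a positive integer $d$, and $V_\ell=d\operatorname{vol}(S)/|X|$. Only $r\in d^{-1}\mathbb Z$ occur.

The class $X+\mathbb Z\ell$ consists of $d$ orbits of $G_\ell$. Summing over them kills the non-integral $r$ and multiplies the other terms by $d$. The total is $2\alpha A(m,h)$, as required. ∎

## 6. The converse theorem and algebraicity

We use two facts about $F\in H^+_{\kappa,L}$. First, its components satisfy $F_{-h}=(-1)^{k+1}F_h$, by the action of the centre of $\mathrm{Mp}_2(\mathbb Z)$.

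Second, call the terms of negative index in the holomorphic part of $F$ its *polar part*. If the polar part is zero, then $\xi_\kappa F$ is orthogonal to all cusp forms [BF1, Proposition 3.5]. So $F$ is a holomorphic modular form. It is zero if $\kappa<0$ and constant if $\kappa=0$.

**Lemma 3.** *Let $G$ be neat and $\ell\in\mathcal I$. Let $\nu\ne0$ be such that $e(\nu\cdot x)$ is $G_\ell$-invariant. Then some $f\in\mathcal A_k^+$ has $f_\ell^\sharp=y^sB(|\nu|^2y^2)e(\nu\cdot x)$ and has no growing terms at inequivalent cusps. (Here $(n,k)\neq(2,0)$.)*

*Proof.* Let $g$ be this function multiplied by a cutoff $\chi_\ell$, viewed on $M$. Then $(\Delta-ks)g$ is smooth, compactly supported, and orthogonal to the constants. On $L^2(M)$ we have $\Delta\le0$, and $0$ is an isolated simple eigenvalue. So some $g_1\in L^2(M)$ satisfies $(\Delta-ks)g_1=(\Delta-ks)g$. High in each cusp, $g_1$ is a square-integrable eigenfunction, so it has no growing terms. Take $f=g-g_1$. ∎

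**Proof of Theorem B.** We may assume that $G$ is neat, because taking the trace of $f$ from a finite-index subgroup up to $G$ does not change its lift.

We use [Ni, Corollary 1.13.5]: an even indefinite lattice splits off a hyperbolic plane $U$ if its rank is at least $3$ plus the number of generators of its discriminant group.

Let $m<0$ with $m\equiv Q(h)\pmod 1$. Since $L$ splits off $U$, and $U$ represents every integer, there is some $X\in L_{m,h}$. The lattice $L\cap X^\perp$ is primitive of signature $(1,n-1)$. Its Gram matrix arises from a Gram matrix of $L$ by deleting one row and one column. So its corank modulo any prime is at most $l+1$, and its discriminant group needs at most $l+1$ generators. As $n\ge l+4$, it splits off $U$.

We thus have $L=U\oplus L_0$ with $X\in L_0'$. Take $\ell,\ell'$ to be a standard basis of $U$. Translation by $a\in G_\ell$ sends $\ell'$ to $\ell'+a+\frac12|a|^2\ell$, so $a\in L_0$. Hence Lemma 3 applies with $\nu=X$. For the resulting $f$,
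$$A(m',h')=V_\ell\sum_{r\ne0,\ X/r\in L_{m',h'}}(-2\pi ir)^{-k-1}.$$
By Theorem A, the polar part of $\mathcal M(f)$ is a nonzero constant times $q^m(\mathfrak e_h+(-1)^{k+1}\mathfrak e_{-h})$, plus poles of lower order.

By induction on the pole order, every $F\in H^+_{\kappa,L}$ has the same polar part as some lift. Since $\kappa<0$, it equals that lift.

For the last assertion, choose $n\in[l+4,l+11]$ with $1-n$ congruent modulo $8$ to the signature of the given discriminant form. Since $n+1>l$, an even lattice of signature $(1,n)$ with this discriminant form exists [Ni, Corollary 1.10.2]. If there is a nonzero form of weight $\kappa\le-4-l/2$, then $2\kappa\equiv1-n\pmod2$. So $k=(3-n)/2-\kappa$ is a nonnegative integer, and the first assertion applies. ∎

**Failure in low dimension.** Let $n\le4$ and let $k$ be odd. By Witt cancellation, the rational spaces $\ell^\perp/\ell$ are all isometric. They are definite of dimension at most $3$, so they fail to represent some negative integer $m$. By Theorem A, no lift has a pole $q^m\mathfrak e_0$. But a Maass–Poincaré series in $H^+_{\kappa,L}$ has this pole. So $\mathcal M$ is not surjective. The lattice $U\oplus A_3(-1)$ is an example with $n=l+3$.

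**Proof of Corollary C.** By hypothesis, $\Gamma(\alpha+1)\pi^{-\alpha-1}a_\ell(\nu)$ is algebraic. So are $V_\ell$ and $e(r\beta)$. The powers of $\pi$ in the polar part in Theorem A cancel, so its finitely many coefficients lie in a number field.

Spaces of holomorphic modular forms for $\rho_L$ have bases with rational coefficients [Mc]. Multiplying by powers of the discriminant function shows the same for weakly holomorphic forms. Since $\kappa\le0$, the coefficients of positive index are determined by the polar part. They are therefore $\mathbb Q$-linear combinations of the polar coefficients. ∎

**Example.** Let $L=U\oplus E_8(-1)$, so $n=9$, and let $G$ be the full group preserving $\mathbb H$. By Theorem B, every harmonic Maass form for $\mathrm{SL}_2(\mathbb Z)$ of weight at most $-4$ with cuspidal shadow is a lift from this one orbifold.

There is one cusp, with $V_\ell=1/|W(E_8)|$. Take $k=9$ and
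$$f^\sharp_\ell=2\pi y^4I_{13}(2\sqrt2\,\pi y)\sum_{\nu\text{ a root of }E_8}e(\nu\cdot x).$$
There are no cusp forms of weight $14$. So $\mathcal M(f)$ is a multiple of $q^{-1}\prod_i(1-q^i)^{-24}=\sum_m p_{24}(m+1)q^m$. Theorem A determines the multiple and gives
$$\sum_{X\in G\backslash L_{m,0},\ \epsilon_X=1}\frac{f(z_X)}{|G_X|}=\frac{960}{|W(E_8)|}\,m^{17/2}\,p_{24}(m+1)\qquad(m\ge1).$$

## References

- [AFHI] C. Alfes, J. Funke, S. Herrero, Ö. Imamoğlu, *Traces of Green's functions on $\mathbb H^q$ over point-hypersurface pairs*, arXiv:2610.32825.
- [An] N. Andersen, *Periods of the $j$-function along infinite geodesics and mock modular forms*, Bull. London Math. Soc. 47 (2015).
- [AS1] C. Alfes-Neumann, M. Schwagenscheidt, *On a theta lift related to the Shintani lift*, arXiv:1605.07054.
- [AS2] C. Alfes-Neumann, M. Schwagenscheidt, *Shintani theta lifts of harmonic Maass forms*, arXiv:1712.04491.
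- [Bo] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998).
- [BF1] J. Bruinier, J. Funke, *On two geometric theta lifts*, Duke Math. J. 125 (2004).
- [BF2] J. Bruinier, J. Funke, *Traces of CM values of modular functions*, J. reine angew. Math. 594 (2006).
- [BO] J. Bruinier, K. Ono, *Algebraic formulas for the coefficients of half-integral weight harmonic weak Maass forms*, Adv. Math. 246 (2013).
- [BS] J. Bruinier, M. Schwagenscheidt, *Theta lifts for Lorentzian lattices and coefficients of mock theta functions*, arXiv:1912.08126.
- [FM1] J. Funke, J. Millson, *Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms*, arXiv:math/0408050.
- [FM2] J. Funke, J. Millson, *Spectacle cycles with coefficients and modular forms of half-integral weight*, arXiv:1108.5309.
- [Ga] M. Gaffney, *A special Stokes's theorem for complete Riemannian manifolds*, Ann. of Math. 60 (1954).
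- [HIPS] S. Herrero, Ö. Imamoğlu, A.-M. von Pippich, M. Schwagenscheidt, *Twisted traces of modular functions on hyperbolic 3-space*, arXiv:2407.01368.
- [Mc] W. McGraw, *The rationality of vector valued modular forms associated with the Weil representation*, Math. Ann. 326 (2003).
- [MZ] I. Metzler, R. Zuffetti, *Injectivity of the genus 1 Kudla–Millson lift on locally symmetric spaces*, arXiv:2312.00572.
- [Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).
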